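\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Tsep}{T_{\mathrm{sep}}}
\newcommand{\Tirf}{T_{\mathrm{IRF}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[The antiperiodic IRF model]
{The spectrum of the antiperiodic IRF model by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Felder and Schorr which identifies
the spectrum of the antiperiodic IRF model with the set of theta functions
of order $n$ obeying $n$ quadratic relations. The eigenvector belonging to
a solution is obtained by applying an $n\times n$ determinant of transfer
matrices to a monotone row of heights. It is nonzero because one of its
components comes from a single lattice configuration. No representation
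theory and no change of basis are needed.
\end{abstract}
\maketitle

\section{Introduction}

Transfer matrices of solvable lattice models obey functional relations,
which their eigenvalues inherit. The harder question is whether every
solution of these relations is an eigenvalue. For the
interaction-round-a-face (IRF) model with antiperiodic boundary conditions,
Felder and Schorr \cite{FS} answered it affirmatively by Sklyanin's
separation of variables \cite{S}.

Their argument has two parts. In the first, the transfer matrix is replaced
by a difference operator. This requires a representation of the elliptic
quantum group $E_{\tau,\eta}(sl_2)$, with sixteen relations to check, and
its identification, for generic parameters, with a tensor product of
evaluation modules by the highest weight theory of \cite{FV1} (Theorem 3.1
and Propositions 3.3, 4.1 of \cite{FS}). In the second and much shorter
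part, the spectrum of the difference operator is computed (Theorem 4.2 of
\cite{FS}).

Later proofs also pass to separated variables. Niccoli \cite{N} and
Levy-Bencheton, Niccoli and Terras \cite{LNT} construct $2^n$ vectors in the
space of states, show that they form a basis, and compute the action of the
dynamical Yang--Baxter algebra on them. Maillet and Niccoli \cite{MN},
working with vertex models, generate such a basis by the transfer matrices
themselves. Their scheme needs the functional relations, the linear
independence of the $2^n$ vectors, and an interpolation formula adapted to
each vector. The functional relations alone are easier: Frahm and Karaiskos
\cite{FK} derive them for periodic face models from local identities. They
also observe that in their case there are more solutions than eigenvalues.

Here we show that the basis can be dispensed with. Cramer's rule turns any
solution of the quadratic relations into a vector obeying the eigenvalue
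equation, and one matrix element, which can be read off from the weights,
shows that this vector is not zero. Apart from classical facts on elliptic
functions, the only result we quote is Baxter's star-triangle relation.

The determinant we use is a Bezoutian, a standard tool in the theory of
complete intersections \cite{SS,EM}. Related commutative algebra was applied
to the completeness of the Bethe ansatz in \cite{MTV}. Our proofs of
commutativity and of the quadratic operator identity are those of Baxter
\cite{B2} and of \cite{FK}, adapted to the boundary conditions. The step we
believe to be new is the use of the Bezoutian, together with a single matrix
element, in place of a separated basis.

Section \ref{s-thm} states the theorem for both forms of the transfer
matrix. Section \ref{s-sep} treats the difference operator in a few lines.
There the idea is that of \cite{S,FS}, and we only shorten the argument.
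Section \ref{s-lat}, which is independent of Section \ref{s-sep}, contains
the direct proof for the lattice model. The interpolation formula is proved
in an appendix.

\section{The eigenvalue problem}\label{s-thm}

Let $\mathrm{Im}\,\tau>0$ and $\Gamma=\Z+\tau\Z$. The odd Jacobi theta
function $\theta$ has simple zeros at the points of $\Gamma$ and no others,
and obeys $\theta(z+1)=-\theta(z)$,
$\theta(z+\tau)=-e^{-\pi i(2z+\tau)}\theta(z)$. We fix an odd number $n$ and
$\eta,z_1,\dots,z_n\in\C$ such that
\begin{gather}
\eta,\,3\eta,\,\dots,\,n\eta\notin\Gamma,\label{e-eta}\\
z_i-z_j\notin\{0,2\eta,-2\eta\}+\Gamma\qquad(i\neq j).\label{e-z}
\end{gather}
Condition \eqref{e-eta} just says that the denominators in the transfer
matrices below do not vanish. In Theorem 4.2 of \cite{FS} only
$\eta\notin\Gamma$ is listed; the rest of \eqref{e-eta} is implicit in the
definition of the operator.

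Let $\Theta$ be the space of entire functions $f$ such that
\[
f(z+1)=(-1)^nf(z),\qquad
f(z+\tau)=(-1)^ne^{2\pi i\sum z_k}e^{-\pi in(2z+\tau)}f(z).
\]
It contains $\prod_{k=1}^n\theta(z-t_k)$ whenever $\sum t_k=\sum z_k$. If
the nodes $y_1,\dots,y_n$ are distinct modulo $\Gamma$ and
$\lambda=\sum(y_k-z_k)\notin\Gamma$, then for all $f\in\Theta$ (see the
Appendix)
\begin{equation}\label{e-int}
f(z)=\sum_{i=1}^n\ell_i(z)f(y_i),\qquad
\ell_i(z)=\frac{\theta(z-y_i+\lambda)}{\theta(\lambda)}
\prod_{j\neq i}\frac{\theta(z-y_j)}{\theta(y_i-y_j)}.
\end{equation}
This applies to the nodes $y_i=z_i+\sigma_i\eta$ for each
$\sigma\in\{\pm1\}^n$. We then write $\ell_i^\sigma$ for $\ell_i$.

\subsection{The difference operator}
Put $c_i(\pm1)=\prod_{k=1}^n\theta(z_k-z_i\mp2\eta)$, and let $\sigma^i$ be
$\sigma$ with the $i$th sign reversed. For functions $\psi$ on $\{\pm1\}^n$
define
\[
(\Tsep(z)\psi)(\sigma)=\sum_{i=1}^n\ell_i^\sigma(z)\,c_i(\sigma_i)\,
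\psi(\sigma^i).
\]
This is the operator $b(z)+c(z)$ of Theorem 4.2 of \cite{FS}, whose
variables are $x_i=-z_i-\sigma_i\eta$.

\subsection{The row-to-row transfer matrix}
Heights are elements of $\Z+\frac12$, and two heights are \emph{adjacent} if
they differ by $1$. Write $[u]=\theta(2\eta u)$. Consider a face with
heights $a,b$ on its upper side and $c,d$ on its lower side, from left to
right. Its weight is zero unless $b$ and $c$ are both adjacent to $a$ and to
$d$, in which case it is
\begin{equation}\label{e-w}
w(a,b;c,d\,|\,u)=
\begin{cases}
[u-1], & a\neq d\ \ (\text{so that } b=c),\\
-[1]\,[a+(b-a)u]/[a], & a=d,\ b=c,\\
[u]\,[c]/[a], & a=d,\ b\neq c.
\end{cases}
\end{equation}
The weight is unchanged if all four heights change sign.

A \emph{path} is a sequence of heights $\mathbf a=(a_k)_{k\in\Z}$ with
$a_{k+1}$ adjacent to $a_k$ and $a_{k+n}=-a_k$. There are $2^n$ paths. Their
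heights obey $|a_k|\leq n/2$, so $[a_k]\neq0$ by \eqref{e-eta}. On the
vector space with the paths as a basis, define
\begin{equation}\label{e-T}
\langle\mathbf b|\Tirf(z)|\mathbf a\rangle
=\prod_{k=1}^nw(a_k,a_{k+1};b_k,b_{k+1}\,|\,u_k),\qquad
u_k=\frac{z-z_k+\eta}{2\eta}.
\end{equation}
If we set $z_{k+n}=z_k$, the product may be taken over any $n$ consecutive
values of $k$.

In the notation of \cite{FS}, the weight \eqref{e-w} is
$[u-1]\,W(b,a,c,d\,|\,2\eta u)$. Thus \eqref{e-T} is their antiperiodic
transfer matrix with column parameters $z_k-\eta$, multiplied by
$\prod_k\theta(z-z_k-\eta)$. This is the normalization in which they compare
it with $\Tsep$.

\begin{thm}\label{t-main}
Let $n$ be odd, assume \eqref{e-eta} and \eqref{e-z}, and let $T$ be either
$\Tsep$ or $\Tirf$. The common eigenvalues of the operators $T(z)$,
$z\in\C$, are precisely the functions $\epsilon\in\Theta$ such that
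\begin{equation}\label{e-q}
\epsilon(z_i-\eta)\,\epsilon(z_i+\eta)=q_i,\qquad i=1,\dots,n,
\end{equation}
where $q_i=\prod_{k=1}^n\theta(z_k-z_i+2\eta)\,\theta(z_k-z_i-2\eta)$.
\end{thm}

\section{The separated case}\label{s-sep}

\noindent{\it Proof of Theorem \ref{t-main} for $\Tsep$:}
The matrix elements of $\Tsep$ lie in $\Theta$, hence so does every common
eigenvalue. Let $\epsilon\in\Theta$. Identify the space of functions on
$\{\pm1\}^n$ with $(\C^2)^{\otimes n}$, and let $M_i^{(i)}$ denote the
action on the $i$th factor of
\[
M_i=\begin{pmatrix}-\epsilon(z_i+\eta)&c_i(1)\\
c_i(-1)&-\epsilon(z_i-\eta)\end{pmatrix}.
\]
Expanding $\epsilon$ by \eqref{e-int} gives
\[
\bigl((\Tsep(z)-\epsilon(z))\psi\bigr)(\sigma)
=\sum_{i=1}^n\ell_i^\sigma(z)\,(M_i^{(i)}\psi)(\sigma).
\]
For each $\sigma$ the functions $\ell_i^\sigma$ are linearly independent.
So the common eigenspace is
$\bigcap_i\ker M_i^{(i)}=\bigotimes_i\ker M_i$. It is nonzero if and only if
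$\det M_i=0$ for all $i$, which is \eqref{e-q}. $\square$

\medskip
\noindent{\bf Remark.} Commutativity was not used here, but it too needs no
quantum group. Let $y_i=z_i+\sigma_i\eta$. For $i\neq j$ we have
\[
(\Tsep(y_i)\Tsep(y_j)\psi)(\sigma)
=c_i(\sigma_i)\,c_j(\sigma_j)\,\psi((\sigma^i)^j),
\]
which is symmetric in $i,j$. Thus $([\Tsep(z),\Tsep(z')]\psi)(\sigma)$
vanishes when $z$ and $z'$ are nodes, and so for all $z,z'$ by
\eqref{e-int}.

\section{The lattice case}\label{s-lat}

\subsection{Eigenvectors from Cramer's rule}

\begin{proposition}\label{p-crit}
Let $T(z)$, $z\in\C$, be endomorphisms of a finite dimensional vector space
such that
\begin{enumerate}
\item[(i)] the matrix elements of $T$ lie in $\Theta$;
\item[(ii)] $T(z)T(z')=T(z')T(z)$ for all $z,z'$;
\item[(iii)] $T(z_i-\eta)T(z_i+\eta)=q_i\,\mathrm{Id}$ for $i=1,\dots,n$;
\item[(iv)] for some vector $v$ and some linear form $\varphi$,
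\[
\varphi\bigl(T(z_1-\eta)\cdots T(z_n-\eta)v\bigr)\neq0,
\]
while $\varphi(T(t_1)\cdots T(t_r)v)=0$ for $0\leq r<n$ and all $t_j$.
\end{enumerate}
Then the common eigenvalues of the $T(z)$ are the solutions
$\epsilon\in\Theta$ of \eqref{e-q}.
\end{proposition}

\noindent{\it Proof:}
By (i) and (iii), every common eigenvalue is a solution. Conversely, let
$\epsilon$ be a solution, and put $T_i^\pm=T(z_i\pm\eta)$,
$\epsilon_i^\pm=\epsilon(z_i\pm\eta)$. Interpolation at the nodes $z_j+\eta$
gives
\begin{equation}\label{e-lin}
T(z)-\epsilon(z)=\sum_j\ell_j(z)\,(T_j^+-\epsilon_j^+).
\end{equation}
Subtract \eqref{e-q} from (iii) and use \eqref{e-lin} at $z=z_i-\eta$:
\begin{align*}
0&=T_i^-(T_i^+-\epsilon_i^+)+\epsilon_i^+(T_i^--\epsilon_i^-)\\
 &=\sum_j\bigl(\delta_{ij}T_i^-+\epsilon_i^+\ell_j(z_i-\eta)\bigr)
   (T_j^+-\epsilon_j^+).
\end{align*}
By (ii), this is a homogeneous linear system over a commutative ring. By
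Cramer's rule its determinant
\[
D=\det\bigl(\delta_{ij}T_i^-+\epsilon_i^+\ell_j(z_i-\eta)\bigr)_{i,j=1}^n
\]
obeys $(T_j^+-\epsilon_j^+)D=0$ for all $j$. Hence $T(z)Dv=\epsilon(z)Dv$ by
\eqref{e-lin}. Finally, $D$ is $T_1^-\cdots T_n^-$ plus a linear combination
of shorter products, so $\varphi(Dv)\neq0$ by (iv). $\square$

\medskip
We now check (i)--(iv) for $T=\Tirf$.

\subsection{Local identities}
Let $\rho(u)=[1+u][1-u]$. If $b$ and $c$ are both adjacent to $a$ and to
$d$, then
\begin{gather}
w(a,b;c,d\,|\,0)=-[1]\,\delta_{bc},\label{e-0}\\
w(a,b;c,d\,|\,1+u)=-\frac{(a-c)\,[c]}{(b-d)\,[d]}\;w(c,a;d,b\,|-u),
\label{e-cr}\\
\sum_g w(a,b;g,d\,|-u)\,w(a,g;c,d\,|\,u)=\rho(u)\,\delta_{bc}.\label{e-un}
\end{gather}
The first two are read off from the three cases of \eqref{e-w}. In
\eqref{e-un} there is a single term $[-u-1][u-1]$ if $a\neq d$, and there
are two opposite terms if $a=d$, $b\neq c$. The remaining case is the
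Weierstrass identity
\[
[1]^2[a+u][a-u]-[u]^2[a+1][a-1]=[a]^2[1+u][1-u],
\]
which holds because $\theta(x+y)\theta(x-y)\theta(x)^{-2}\theta(y)^{-2}$ is
a constant multiple of $\wp(y)-\wp(x)$.

We also need the star-triangle relation \cite{B1}. In the present
normalization it is the dynamical Yang--Baxter equation written in
components, see \cite{FV2}:
\begin{multline}\label{e-st}
\sum_g w(a,g;m,b\,|\,u'-u)\,w(a,a';g,m'\,|\,u)\,w(g,m';b,b'\,|\,u')\\
=\sum_g w(a,a';m,g\,|\,u')\,w(m,g;b,b'\,|\,u)\,w(a',m';g,b'\,|\,u'-u),
\end{multline}
for heights $a,a',m',b',b,m$ which are adjacent in this cyclic order.
Wherever these identities are used below, the theta functions in the
denominators are $[h]$ with $h$ a height of a path, and so do not vanish.

\subsection{One row of faces}
{\it Proof of (i):} In each of the three cases of \eqref{e-w}, the weight
$w(a,b;c,d\,|\,u_k)$ is, as a function of $z$, a constant multiple of
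\[
\theta\bigl(z-z_k+\tfrac\eta2(c^2-a^2)-\tfrac\eta2(d^2-b^2)\bigr).
\]
In the product \eqref{e-T} the shifts by multiples of $\eta$ telescope.
Their sum is zero, since $b_k^2-a_k^2$ has period $n$. So the product lies
in $\Theta$. $\square$

\medskip
\noindent{\it Proof of (iv), for $2\eta\notin\Gamma$:}
There is exactly one path $\mathbf p^j$ of height $n/2$ at position $j$,
since such a path must descend to $-n/2$ in $n$ steps. Apply $T(z_i-\eta)$
to $\mathbf a=\mathbf p^{i+1}$. As $u_i=0$, \eqref{e-0} forces
$b_i=a_{i+1}=n/2$, so only $\mathbf b=\mathbf p^i$ occurs. The faces with
$i<k<i+n$ have $b_{k+1}=a_k-2$. Hence every face has weight
$[u_k-1]=\theta(z_i-z_k-2\eta)$, and
\[
T(z_1-\eta)\cdots T(z_n-\eta)\,|\mathbf p^{n+1}\rangle
=\prod_{i,k=1}^n\theta(z_i-z_k-2\eta)\;|\mathbf p^1\rangle .
\]
The coefficient is nonzero by \eqref{e-z} and because $2\eta\notin\Gamma$.
On the other hand, a transfer matrix changes the height at position $1$ by
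$\pm1$. This height is $-n/2$ for $\mathbf p^{n+1}$ and $n/2$ for
$\mathbf p^1$, so fewer than $n$ transfer matrices cannot connect the two
paths. We take $v=|\mathbf p^{n+1}\rangle$ and
$\varphi=\langle\mathbf p^1|$. $\square$

\subsection{Two rows of faces}
Fix paths $\mathbf a,\mathbf b$, and let $N_k$ be the set of heights
adjacent to both $a_k$ and $b_k$.

\medskip
\noindent{\it Proof of (ii):}
Let $u_k'$ be the value of $u_k$ at $z'$; then $t=u_k'-u_k$ is independent
of $k$. Define matrices indexed by $N_k\times N_{k+1}$ and $N_k\times N_k$:
\begin{align*}
P_k(z,z')_{m,m'}&=w(a_k,a_{k+1};m,m'\,|\,u_k)\,w(m,m';b_k,b_{k+1}\,|\,u_k'),\\
(F_k)_{m,m'}&=w(a_k,m';m,b_k\,|\,t).
\end{align*}
If $J$ is the matrix of the bijection $m\mapsto-m$ from $N_1$ to $N_{n+1}$,
then
\[
\langle\mathbf b|T(z')T(z)|\mathbf a\rangle
=\mathrm{tr}\,\bigl(P_1(z,z')\cdots P_n(z,z')J\bigr).
\]
Relation \eqref{e-st} reads $F_kP_k(z,z')=P_k(z',z)F_{k+1}$, and the sign
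symmetry of the weights gives $F_{n+1}J=JF_1$. By \eqref{e-un}, $F_1$ is
invertible for generic $t$. So the trace is symmetric in $z,z'$ for generic,
and hence for all, values of $z-z'$. $\square$

\medskip
\noindent{\it Proof of (iii):}
Let $s_k=(z_i-z_k)/(2\eta)$. Write
$\langle\mathbf b|T(z_i-\eta)T(z_i+\eta)|\mathbf a\rangle$ as a sum over an
intermediate path $\mathbf m$, and apply \eqref{e-cr} to the faces of
$T(z_i+\eta)$. The fractions cancel, since $(a_k-m_k)[m_k]$ has period $n$.
We obtain
\[
(-1)^n\sum\ \prod_{k=i}^{i+n-1}
w(m_k,a_k;m_{k+1},a_{k+1}\,|-s_k)\,w(m_k,m_{k+1};b_k,b_{k+1}\,|\,s_k),
\]
where the sum is over $m_k\in N_k$ for $i<k\leq i+n$, and $m_i=-m_{i+n}$.

By \eqref{e-0}, the factor $k=i$ equals $[1]^2=\rho(s_i)$ if
$a_i=m_{i+1}=b_i$, and is zero otherwise. Thus it is independent of $m_i$,
fixes $m_{i+1}$, and forces $a_{i+n}=b_{i+n}$. Now take
$k=i+n-1,\dots,i+1$ in turn. At each stage $a_{k+1}=b_{k+1}$, and $m_{k+1}$
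occurs only in the $k$th factor. By \eqref{e-un}, summing over $m_{k+1}$
replaces that factor by $\rho(s_k)\delta_{a_kb_k}$. The result is
$(-1)^n\prod_k\rho(s_k)\,\delta_{\mathbf a\mathbf b}
=q_i\,\delta_{\mathbf a\mathbf b}$. $\square$

\medskip
\noindent{\it Proof of Theorem \ref{t-main} for $\Tirf$:}
If $2\eta\notin\Gamma$, Proposition \ref{p-crit} applies. If
$2\eta\in\Gamma$, then $[1]=0$, so all $T(z_i-\eta)$ vanish by \eqref{e-0},
and $T=0$ by (i) and \eqref{e-int}. In this case $q_i=0$ and
$z_i+\eta\equiv z_i-\eta$ modulo $\Gamma$. So \eqref{e-q} says that
$\epsilon(z_i-\eta)=0$ for all $i$, that is, $\epsilon=0$. $\square$

\medskip
\noindent{\bf Example.} For $n=1$ we have
$\Tirf(z)=\theta(2\eta)\theta(\eta)^{-1}\theta(z-z_1)K$, where $K$ exchanges
the two paths. The solutions of \eqref{e-q} are
$\epsilon(z)=\pm\theta(2\eta)\theta(\eta)^{-1}\theta(z-z_1)$, and
$D=-\theta(2\eta)(K\pm1)$.

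\section{Conclusions}

The identities (i)--(iii) are the standard ones which make the quadratic
relations necessary. We have seen that their sufficiency takes only one
determinant and one lattice configuration more. This replaces the
representation by difference operators and the highest weight theory used in
\cite{FS}, and the separated bases of \cite{N,LNT,MN}. The result for the
lattice model holds under the explicit conditions \eqref{e-eta} and
\eqref{e-z}, with no further genericity assumption.

The argument does not produce an isomorphism between the two forms of the
transfer matrix, nor the scalar products and form factors which a separated
basis provides \cite{N,LNT}. It would be interesting to know whether the
latter can be computed directly from the determinant $D$.

\appendix
\section{Interpolation of theta functions}

\begin{lemma}
Let $y_1,\dots,y_n$ be distinct modulo $\Gamma$ and let
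$\lambda=\sum(y_k-z_k)\notin\Gamma$. Then $\ell_1,\dots,\ell_n$ form a basis
of $\Theta$, and \eqref{e-int} holds.
\end{lemma}

\noindent{\it Proof:}
The zeros $y_i-\lambda$ and $y_j$, $j\neq i$, of $\ell_i$ add up to
$\sum z_k$, so $\ell_i\in\Theta$. Clearly $\ell_i(y_j)=\delta_{ij}$. For
$f\in\Theta$, the function $g=f-\sum f(y_i)\ell_i$ vanishes at all nodes.
Hence $g/\ell_1$ is an elliptic function with at most one pole modulo
$\Gamma$, counted with multiplicity. It is therefore constant, and it
vanishes at $y_1$. $\square$

\begin{thebibliography}{99}
\bibitem{B1} R. J. Baxter, {\it Eight-vertex model in lattice statistics and
one-dimensional anisotropic Heisenberg chain II}, Ann.\ Phys.\ 76 (1973),
25--47
\bibitem{B2} R. J. Baxter, {\it Exactly solved models in statistical
mechanics}, Academic Press, 1982
\bibitem{EM} M. Elkadi and B. Mourrain, {\it Some applications of Bezoutians
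in effective algebraic geometry}, INRIA Rapport de recherche 3572 (1998)
\bibitem{FS} G. Felder and A. Schorr, {\it Separation of variables for
quantum integrable systems on elliptic curves}, arXiv:math/9905072
\bibitem{FV1} G. Felder and A. Varchenko, {\it On representations of the
elliptic quantum group $E_{\tau,\eta}(sl_2)$}, Commun.\ Math.\ Phys.\ 181
(1996), 741--761
\bibitem{FV2} G. Felder and A. Varchenko, {\it Algebraic Bethe ansatz for
the elliptic quantum group $E_{\tau,\eta}(sl_2)$}, Nucl.\ Phys.\ B 480
(1996), 485--503
\bibitem{FK} H. Frahm and N. Karaiskos, {\it Inversion identities for
inhomogeneous face models}, arXiv:1407.6883
\bibitem{LNT} D. Levy-Bencheton, G. Niccoli and V. Terras, {\it Antiperiodic
dynamical 6-vertex model by separation of variables II: Functional equations
and form factors}, arXiv:1507.03404
\bibitem{MN} J. M. Maillet and G. Niccoli, {\it On quantum separation of
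variables}, arXiv:1807.11572
\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, {\it Bethe algebra of
homogeneous XXX Heisenberg model has simple spectrum}, Commun.\ Math.\
Phys.\ 288 (2009), 1--42
\bibitem{N} G. Niccoli, {\it Antiperiodic dynamical 6-vertex model I:
Complete spectrum by SOV, matrix elements of the identity on separate states
and connections to the periodic 8-vertex model}, arXiv:1207.1928
\bibitem{SS} G. Scheja and U. Storch, {\it \"Uber Spurfunktionen bei
vollst\"andigen Durchschnitten}, J. Reine Angew.\ Math.\ 278/279 (1975),
174--190
\bibitem{S} E. K. Sklyanin, {\it Separation of variables. New trends},
Progr.\ Theoret.\ Phys.\ Suppl.\ 118 (1995), 35--60
\end{thebibliography}
\end{document}
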